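\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\As}{A_\circ}
\newcommand{\Abrace}{(A,\cdot,\circ)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\act}{\rightharpoonup}
\newcommand{\tr}{\triangleright}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hopf braces without cocommutativity]{Hopf braces and Yang--Baxter operators without cocommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

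\begin{abstract}
We prove that every Hopf brace, cocommutative or not, produces a solution of the braid equation, and that this solution is invertible exactly when the first antipode is bijective. More generally, we classify the colinear braiding operators on an arbitrary Hopf algebra by braces and by bijective $1$-cocycles, and we determine which of them satisfy the braid equation. Hopf braces and Yetter--Drinfeld braces both appear as special cases. The construction works in any braided monoidal category. We also show that the category of Hopf braces is neither complete nor cocomplete.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a vector space. A linear map $c\colon V\otimes V\to V\otimes V$ solves the \emph{braid equation} if
\[
(c\otimes\id)(\id\otimes c)(c\otimes\id)=(\id\otimes c)(c\otimes\id)(\id\otimes c),
\]
and invertible solutions are called \emph{Yang--Baxter operators}.

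Lu, Yan and Zhu~\cite{LYZ} obtained set-theoretical solutions from braiding operators on groups, and showed that these operators correspond to bijective $1$-cocycles. The same data can be described by Rump's braces~\cite{Rump} and by the skew braces of Guarnieri and Vendramin~\cite{GV}. Angiono, Galindo and Vendramin~\cite{AGV} carried this theory over to Hopf algebras. A \emph{Hopf brace} is a coalgebra $A$ with two Hopf algebra structures, $(A,\cdot,S)$ and $(A,\circ,T)$, such that
\[
a\circ(xy)=(a_1\circ x)S(a_2)(a_3\circ y),\qquad a,x,y\in A.
\]
They proved that Hopf braces are equivalent to bijective $1$-cocycles. For \emph{cocommutative} Hopf braces they constructed a Yang--Baxter operator, and they identified its braid group representations with those of the operator $\sigma(x\otimes y)=y_1\otimes S(y_2)xy_3$, see~\cite[Theorem 2.3 and Corollary 2.4]{AGV}. Guccione, Guccione and Vendramin~\cite{GGVe} extended the cocommutative theory to symmetric categories.

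Later work removed cocommutativity by changing the notion of brace. Guccione, Guccione and Valqui~\cite{GGVa} and Ferri and Sciandra~\cite{FS} studied the braiding operators on a Hopf algebra that are coalgebra maps. These are solutions of the braid equation, and they correspond to \emph{Yetter--Drinfeld braces}, whose first structure is a Hopf algebra in a category of Yetter--Drinfeld modules; see also~\cite{Li}. However, a Hopf brace need not be a Yetter--Drinfeld brace, and the formula of~\cite{AGV} already fails for a Hopf brace of dimension four (Example~\ref{exa:sweedler}). As far as we know, no solution had been attached to an arbitrary Hopf brace; compare the recent accounts in~\cite{AC,GRR}.

In this paper we prove that for \emph{every} Hopf brace the map
\[
c(x\otimes y)=S(x_2)(x_3\circ y_1)\otimes T\big(S(x_1)(x_4\circ y_2)\big)\circ x_5\circ y_3
\]
is a solution of the braid equation. It differs from the operator of~\cite{AGV} only in the order of the Sweedler indices of $x$. It is invertible if and only if $S$ is bijective, and its braid representations are again those of $\sigma$.

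This is one case of a theorem of Lu--Yan--Zhu type for arbitrary Hopf algebras. The map $c$ is not a coalgebra map in general, but it is a map of right comodules over $(A,\circ)$. We show that the braiding operators with this property correspond bijectively to the products $\cdot$ that satisfy the brace identity, with no compatibility between $\cdot$ and the comultiplication. Here, unlike for groups, the braid equation is not automatic. It holds if and only if the comultiplication is an algebra map from $(A,\cdot)$ to a twisted tensor product of $(A,\cdot)$ with itself. The usual tensor product gives Hopf braces, and Yetter--Drinfeld braces arise from another twist.

The proof passes to the homogeneous coordinates of the bar construction, where $c$ is expressed through $pS(q)r$ and no longer involves $\circ$. The description of braces by this ternary operation is due to Brzezi\'nski~\cite{Brz}, and ternary operations on sets were used by Shibukawa~\cite{Shi} to construct dynamical Yang--Baxter maps.

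\medskip
Section~\ref{twisted} introduces twisted Hopf algebras and characterizes them by a braid relation, see Theorem~\ref{thm:beta}. In Section~\ref{braces} we define the corresponding braces and describe them by bijective $1$-cocycles. Section~\ref{operators} contains the classification, Theorem~\ref{thm:main}. It is applied to Hopf braces in Section~\ref{YB}, see Theorem~\ref{thm:YB}, and to matched pairs in Section~\ref{matched}. Section~\ref{categories} treats braided categories and Hopf co-braces. In Section~\ref{coproducts} we settle in the negative a question left open by Agore and Chirvasitu~\cite{AC} on the completeness of the category of Hopf braces.

\section{Twisted Hopf algebras}
\label{twisted}

We work over a field $k$ and write $\Delta(a)=a_1\otimes a_2$. If $A$ is an algebra, with multiplication $m$ and unit $\eta$, we regard $A\otimes A$ as a bimodule via $a(x\otimes y)b=ax\otimes yb$.

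A \emph{twisting map} for $A$ is a linear map $\Psi\colon A\otimes A\to A\otimes A$ such that
\begin{gather}
\label{eq:T0}\Psi(\eta\otimes\id)=\id\otimes\eta,\qquad \Psi(\id\otimes\eta)=\eta\otimes\id,\\
\label{eq:T1}\Psi(m\otimes\id)=(\id\otimes m)\Psi_{12}\Psi_{23},\\
\label{eq:T2}\Psi(\id\otimes m)=(m\otimes\id)\Psi_{23}\Psi_{12}.
\end{gather}
These conditions say that $(a\otimes b)\bullet(x\otimes y)=a\Psi(b\otimes x)y$ is an associative product with unit $1\otimes1$, see~\cite{CSV}. The resulting algebra is the twisted tensor product $A\otimes_\Psi A$.

\begin{defn}
A \emph{pre-Hopf algebra} is an algebra $A$ with a coalgebra structure $(\Delta,\epsilon)$ and a linear map $S\colon A\to A$ such that $\Delta(1)=1\otimes 1$, $\epsilon$ is an algebra map, and $S(a_1)a_2=\epsilon(a)1=a_1S(a_2)$ for all $a\in A$. It is a \emph{twisted Hopf algebra} if there is a twisting map $\Psi$ such that $\Delta\colon A\to A\otimes_\Psi A$ is an algebra map, that is,
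\begin{equation}
\label{eq:bialg}
\Delta(ab)=a_1\Psi(a_2\otimes b_1)b_2,\qquad a,b\in A.
\end{equation}
\end{defn}

\begin{rem}
\label{rem:Psi}
In a pre-Hopf algebra $S(1)=1$ and $\epsilon S=\epsilon$. As Schauenburg~\cite{Sch} observed for braided Hopf algebras, \eqref{eq:bialg} has exactly one solution, namely
\[
\Psi(a\otimes b)=S(a_1)\Delta(a_2b_1)S(b_2).
\]
From now on $\Psi$ denotes this map. It always satisfies~\eqref{eq:T0}.
\end{rem}

\begin{exa}
Hopf algebras are the twisted Hopf algebras for which $\Psi$ is the flip. Hopf algebras in categories of Yetter--Drinfeld modules are twisted Hopf algebras, with $\Psi$ the braiding. Another weakening of the axioms of a braided Hopf algebra is studied in~\cite{Dur}.
\end{exa}

\begin{exa}
\label{exa:squarezero}
Let $A$ be a coalgebra with a group-like element $1$, and let $A^+=\ker\epsilon$. Make $A$ into an algebra with unit $1$ by declaring $A^+A^+=0$. It is a pre-Hopf algebra with $S(a)=2\epsilon(a)1-a$. The map given by~\eqref{eq:T0} and by $-\id$ on $A^+\otimes A^+$ is a twisting map. For $x,y\in A^+$ one finds $\Delta(x)\bullet\Delta(y)=x\otimes y-x\otimes y=0$. Hence $A$ is a twisted Hopf algebra.
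\end{exa}

\begin{notation}
Let $A$ be a pre-Hopf algebra. We put $a\tr(x\otimes y)=\Psi(a\otimes x)y$, so that $(a\otimes b)\bullet u=a(b\tr u)$ for $u\in A\otimes A$. The maps $a\tr-$ are right $A$-linear, and
\begin{equation}
\label{eq:tr}
a\tr\Delta(b)=S(a_1)\Delta(a_2b),\qquad a,b\in A.
\end{equation}
Since $x\otimes y=\Delta(x_1)S(x_2)y$, a right $A$-linear map on $A\otimes A$ is determined by its values on $\Delta(A)$. Conditions~\eqref{eq:T1} and~\eqref{eq:T2} read, respectively,
\[
(ab)\tr u=a\tr(b\tr u),\qquad a\tr(bu)=\Psi(a\otimes b)\bullet u.
\]
Reversing both the multiplication and the comultiplication of $A$ gives a pre-Hopf algebra with the same map $S$. This amounts to reading all formulas from right to left, and it exchanges~\eqref{eq:T1} and~\eqref{eq:T2}. We call it the \emph{mirror symmetry}.
\end{notation}

\begin{lem}
\label{lem:onehexagon}
Let $A$ be a pre-Hopf algebra. If $\Psi$ satisfies one of~\eqref{eq:T1} and~\eqref{eq:T2}, then $A$ is a twisted Hopf algebra.
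\end{lem}

\begin{proof}
By mirror symmetry it suffices to deduce~\eqref{eq:T2} from~\eqref{eq:T1}. Let $u,v\in A\otimes A$. In any pre-Hopf algebra
\[
a\tr u=S(a_1)\big(\Delta(a_2)\bullet u\big),\qquad
\Delta(a)\bullet\big(\Delta(b)\bullet u\big)=\Delta(ab)\bullet u.
\]
The first identity is immediate. The second holds for $u\in\Delta(A)$ by~\eqref{eq:bialg}, and hence for all $u$. Condition~\eqref{eq:T1} gives $(xvy)\bullet u=x\big(v\bullet(y\tr u)\big)$, and in particular $bu=\Delta(b_1)\bullet(S(b_2)\tr u)$. Therefore
\begin{align*}
a\tr(bu)&=S(a_1)\Big(\Delta(a_2)\bullet\big(\Delta(b_1)\bullet(S(b_2)\tr u)\big)\Big)\\
&=S(a_1)\big(\Delta(a_2b_1)\bullet(S(b_2)\tr u)\big)=\Psi(a\otimes b)\bullet u.\qedhere
\end{align*}
\end{proof}

For a pre-Hopf algebra $A$ define $\beta\colon A^{\otimes3}\to A^{\otimes3}$ by
\begin{equation}
\label{eq:beta}
\beta(p\otimes q\otimes r)=p_1\otimes p_2S(q)r_1\otimes r_2.
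\end{equation}

\begin{thm}
\label{thm:beta}
A pre-Hopf algebra $A$ is a twisted Hopf algebra if and only if
\begin{equation}
\label{eq:betabraid}
(\beta\otimes\id)(\id\otimes\beta)(\beta\otimes\id)=(\id\otimes\beta)(\beta\otimes\id)(\id\otimes\beta)\quad\text{on }A^{\otimes4}.
\end{equation}
\end{thm}

\begin{proof}
The two sides of~\eqref{eq:betabraid} send $p\otimes q\otimes r\otimes s$ to $p_1\otimes L(p_2,q,r,s_1)\otimes s_2$ and to $p_1\otimes R(p_2,q,r,s_1)\otimes s_2$, where
\begin{align*}
L(p,q,r,s)&=p_1S(w_1)\Delta(w_2S(r_2)s),&&\text{with }w=p_2S(q)r_1,\\
R(p,q,r,s)&=\Delta(pS(q_1)z_1)S(z_2)s_2,&&\text{with }z=q_2S(r)s_1.
\end{align*}
So~\eqref{eq:betabraid} is equivalent to $L=R$. We compare both maps with
\[
M(p,q,r,s)=p_1\Psi\big(p_2S(q)\otimes S(r)s_1\big)s_2=p_1\Big((p_2S(q))\tr\big(S(r)\Delta(s)\big)\Big).
\]
The mirror symmetry exchanges $L$ and $R$ and fixes $M$. By~\eqref{eq:tr},
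\begin{gather}
\label{eq:L}L(p,q,r,s)=p_1\Big((p_2S(q)r_1)\tr\Delta(S(r_2)s)\Big),\\
\label{eq:rS}r_1\tr\Delta(S(r_2)s)=S(r_1)\Delta(r_2S(r_3)s)=S(r)\Delta(s).
\end{gather}

Assume that $A$ is a twisted Hopf algebra. Then $\tr$ is an action, so \eqref{eq:L} and~\eqref{eq:rS} give $L=M$. By mirror symmetry $R=M$.

Conversely, assume that $L=R$. In any pre-Hopf algebra $L(p,q,1,s)=M(p,q,1,s)$ by~\eqref{eq:L}, and symmetrically $R(p,1,r,s)=M(p,1,r,s)$. Thus $L(p,1,r,s)=M(p,1,r,s)$. Cancelling $p_1$ by convolution with $S$ we obtain
\[
(pr_1)\tr\Delta(S(r_2)s)=p\tr\big(S(r)\Delta(s)\big).
\]
Now replace $r\otimes s$ by $r_1\otimes r_2s$ and use~\eqref{eq:tr}. The result is $(pr)\tr\Delta(s)=p\tr(r\tr\Delta(s))$. This proves~\eqref{eq:T1}, and Lemma~\ref{lem:onehexagon} applies.
\end{proof}

\section{Twisted Hopf braces}
\label{braces}

Fix a Hopf algebra $\As=(A,\circ,1,\Delta,\epsilon,T)$ with multiplication $m_\circ$. We do not assume that $T$ is bijective. Unless otherwise stated, $A^{\otimes n}$ is a left $\As$-module with the diagonal action, also denoted by $\circ$, and a right $\As$-comodule with the codiagonal coaction. For instance, on $A\otimes A$ they are given by
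\[
a\circ(x\otimes y)=a_1\circ x\otimes a_2\circ y,\qquad x\otimes y\mapsto x_1\otimes y_1\otimes x_2\circ y_2.
\]
Note that $\Delta$ and $\epsilon$ are module maps, and that $m_\circ$ and $\eta$ are comodule maps.

\begin{defn}
A \emph{pre-brace} over $\As$ is a pre-Hopf algebra $(A,\cdot,1,\Delta,\epsilon,S)$, with the same coalgebra and unit as $\As$, such that
\begin{equation}
\label{eq:brace}
a\circ(xy)=(a_1\circ x)S(a_2)(a_3\circ y),\qquad a,x,y\in A.
\end{equation}
We denote it by $\Abrace$. It is a \emph{twisted Hopf brace} if $(A,\cdot)$ is a twisted Hopf algebra, and a \emph{Hopf brace} if $(A,\cdot)$ is a Hopf algebra. Morphisms are the coalgebra maps that preserve the unit and both products.
\end{defn}

The two units of a Hopf brace always coincide~\cite[Remark 1.3]{AGV}, so these are the Hopf braces of~\cite{AGV}.

\begin{exa}
\label{exa:factorization}
Every Hopf algebra $A$ carries the \emph{trivial} Hopf brace $(A,\cdot,\cdot)$. More generally, let $K$ and $N$ be Hopf subalgebras such that the multiplication $K\otimes N\to A$ is bijective and the antipode of $N$ is bijective. Drinfeld doubles are examples. Transporting the Hopf algebra $K\otimes N^{\op}$ to $A$ we obtain the product
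\[
(hn)\circ x=hxn,\qquad h\in K,\ n\in N,\ x\in A.
\]
Since $(h_1xn_1)S(h_2n_2)(h_3yn_3)=hxyn$, this is a Hopf brace; compare~\cite{Ago,SV}. For $K=k$ it is $(A,\cdot,\cdot^{\op})$.
\end{exa}

The next lemma is a variant of the description of braces by heaps in~\cite{Brz}.

\begin{lem}
\label{lem:bracket}
The formula $[p,q,r]=pS(q)r$ defines a bijection between the pre-braces over $\As$ and the $\As$-module maps $[\ ,\ ,\ ]\colon A^{\otimes3}\to A$ such that
\begin{gather}
\label{eq:M0}\epsilon([p,q,r])=\epsilon(p)\epsilon(q)\epsilon(r),\\
\label{eq:M1}[p_1,p_2,r]=\epsilon(p)r,\qquad [p,r_1,r_2]=p\,\epsilon(r),\\
\label{eq:M2}[p,q_1,[q_2,r,s]]=\epsilon(q)[p,r,s],\qquad [[p,q,r_1],r_2,s]=\epsilon(r)[p,q,s].
\end{gather}
\end{lem}

\begin{proof}
For a pre-brace, \eqref{eq:M0}--\eqref{eq:M2} are clear, and~\eqref{eq:brace} says that $a\circ(xy)=[a_1\circ x,a_2,a_3\circ y]$. The map $x\otimes q\mapsto xq_1\otimes q_2$ is bijective, with inverse $x\otimes q\mapsto xS(q_1)\otimes q_2$. So it suffices to check $\As$-linearity on elements $xq_1\otimes q_2\otimes y$. Since $\Delta$ and $\epsilon$ are module maps, \eqref{eq:M2} gives
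\begin{align*}
[a_1\circ(xq_1),a_2\circ q_2,a_3\circ y]&=[[a_1\circ x,a_2,a_3\circ q_1],a_4\circ q_2,a_5\circ y]\\
&=\epsilon(q)[a_1\circ x,a_2,a_3\circ y]=a\circ[xq_1,q_2,y].
\end{align*}

Conversely, let $[\ ,\ ,\ ]$ be a module map satisfying \eqref{eq:M0}--\eqref{eq:M2}. By~\eqref{eq:M2},
\[
[[p,q,r],s,t]=[[p,q,r_1],r_2,[r_3,s,t]]=[p,q,[r,s,t]].
\]
Hence $xy=[x,1,y]$ is an associative product. It has unit $1$ by~\eqref{eq:M1}, and $\epsilon$ is multiplicative by~\eqref{eq:M0}. Put $S(q)=[1,q,1]$. From~\eqref{eq:M2} we get first $pS(q)=[p,q,1]$ and then $pS(q)r=[p,q,r]$. Now~\eqref{eq:M1} shows that $S$ is the convolution inverse of the identity, and $\As$-linearity at $x\otimes1\otimes y$ is~\eqref{eq:brace}. The two constructions are clearly inverse to each other.
\end{proof}

\begin{lem}
\label{lem:action}
Let $\Abrace$ be a pre-brace. Then $a\act x=S(a_1)(a_2\circ x)$ makes $(A,\cdot)$ a left $\As$-module algebra, and
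\begin{equation}
\label{eq:products}
a\circ x=a_1(a_2\act x),\qquad ax=a_1\circ(T(a_2)\act x),\qquad a,x\in A.
\end{equation}
\end{lem}

\begin{proof}
Clearly $1\act x=x$ and $a\act1=\epsilon(a)1$, and \eqref{eq:brace} gives $a\act(xy)=(a_1\act x)(a_2\act y)$. Since $b\act x=[1,b_1,b_2\circ x]$, Lemma~\ref{lem:bracket} implies that
\[
a\act(b\act x)=S(a_1)[a_2,a_3\circ b_1,a_4\circ b_2\circ x]=(a\circ b)\act x.
\]
The first formula in~\eqref{eq:products} is immediate and implies the second.
\end{proof}

\begin{defn}
Let $B$ be a left $\As$-module algebra with an algebra map $\epsilon_B\colon B\to k$. A \emph{bijective $1$-cocycle} is a linear isomorphism $\pi\colon\As\to B$ such that $\pi(1)=1$, $\epsilon_B\pi=\epsilon$ and
\[
\pi(a\circ b)=\pi(a_1)(a_2\act\pi(b)),\qquad a,b\in A.
\]
It is \emph{isomorphic} to $\pi'\colon\As\to B'$ if $\pi'\pi^{-1}$ is a map of module algebras.
\end{defn}

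In contrast with~\cite{AGV}, no comultiplication on $B$ is involved. The following theorem extends~\cite[Theorem 1.12]{AGV}; the formula for $S$ in its proof is taken from~\cite{AGV,FS}.

\begin{thm}
\label{thm:cocycles}
Pre-braces over $\As$ correspond bijectively to isomorphism classes of bijective $1$-cocycles with domain $\As$.
\end{thm}

\begin{proof}
For a pre-brace, $\id\colon\As\to(A,\cdot)$ is a bijective $1$-cocycle by Lemma~\ref{lem:action}. Conversely, each isomorphism class contains exactly one cocycle with $B=A$ as a vector space and $\pi=\id$. For this cocycle $a\circ b=a_1(a_2\act b)$. Put $S(a)=a_1\act T(a_2)$. Then $a_1S(a_2)=a_1\circ T(a_2)=\epsilon(a)1$, and
\begin{align*}
\epsilon(a)1&=a_1\act(T(a_2)\circ a_3)=a_1\act\big(T(a_3)(T(a_2)\act a_4)\big)\\
&=(a_1\act T(a_4))\big((a_2\circ T(a_3))\act a_5\big)=S(a_1)a_2.
\end{align*}
So $(A,\cdot)$ is a pre-Hopf algebra, and the given action is $a\act b=S(a_1)(a_2\circ b)$. Finally, $a\circ(xy)=a_1(a_2\act x)(a_3\act y)=(a_1\circ x)S(a_2)(a_3\circ y)$.
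\end{proof}

\begin{exa}
\label{exa:nottwisted}
A pre-brace need not be a twisted Hopf brace. Assume that $k$ has characteristic zero. Let $\As=k[x]$, with $x$ primitive, and let $B=k[y]$, with $\epsilon_B(y)=0$. Let $x$ act on $B$ by the derivation $2y^2\frac{d}{dy}$, and put $D(b)=yb+x\act b$. From $D(bb')=D(b)b'+b(x\act b')$ we get $D^n(b)=\sum_i\binom{n}{i}D^i(1)(x^{n-i}\act b)$. Hence
\[
\pi(x^n)=D^n(1)=1\cdot3\cdots(2n-1)\,y^n
\]
is a bijective $1$-cocycle. In the associated pre-brace $y$ is primitive, the coefficient of $y\otimes y$ in $\Delta(y^2)$ is $2/3$, and the coefficient of $y\otimes y^2$ in $\Delta(y^3)$ is $3/5$. It follows from~\eqref{eq:bialg} that $\Psi(y\otimes y)=-\frac13\,y\otimes y$. If $\Psi$ were a twisting map, the coefficient of $y\otimes y^2$ in $\Delta(y^3)=\Delta(y)\bullet\Delta(y)\bullet\Delta(y)$ would be $1-\frac13+\frac19=\frac79$.
\end{exa}

\section{Braiding operators}
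\label{operators}

\begin{defn}
A \emph{colinear braiding operator} on $\As$ is a map of right $\As$-comodules $c\colon A\otimes A\to A\otimes A$ which is a twisting map for the algebra $\As$ and satisfies $m_\circ c=m_\circ$.
\end{defn}

These are the axioms of~\cite{LYZ}, without invertibility. Colinearity is a consequence of the other axioms when $c$ is a coalgebra map, as is required in~\cite{GGVa,GGVe}; see Corollary~\ref{cor:YD}.

\begin{notation}
Let $G(x\otimes y)=x_1\otimes x_2\circ y$. This map is bijective, with inverse $G^{-1}(x\otimes y)=x_1\otimes T(x_2)\circ y$. Put $\Gamma_1=\id_A$ and
\[
\Gamma_n=G_{n-1,n}\cdots G_{23}G_{12}\colon A^{\otimes n}\to A^{\otimes n},\qquad n\geq2.
\]
Thus $\Gamma_2=G$ and $\Gamma_3(x\otimes y\otimes z)=x_1\otimes x_2\circ y_1\otimes x_3\circ y_2\circ z$. The map $\Gamma_n$ is an isomorphism
\begin{enumerate}
\item[(a)] of left $\As$-modules, from the action on the first factor alone to the diagonal action;
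\item[(b)] of right $\As$-comodules, from the codiagonal coaction to the coaction by $\Delta$ on the last factor alone;
\item[(c)] of left comodules, for the coaction by $\Delta$ on the first factor.
\end{enumerate}
For $G$ this follows because $\Delta$ is a coassociative module map and $m_\circ$ is a comodule map. The general case follows by composition. For a linear map $f\colon A^{\otimes n}\to A^{\otimes l}$, with $n,l\geq0$, we define
\[
\widehat f=\Gamma_{l+1}(\id_A\otimes f)\Gamma_{n+1}^{-1}\colon A^{\otimes(n+1)}\to A^{\otimes(l+1)}.
\]
The assignment $f\mapsto\widehat f$ is injective and preserves composition. Since $\Gamma_{n+1}(1\otimes w)=1\otimes\Gamma_n(w)$,
\begin{equation}
\label{eq:restrict}
\widehat f(1\otimes\Gamma_n(w))=1\otimes\Gamma_l(f(w)),\qquad w\in A^{\otimes n},\ n,l\geq1.
\end{equation}
\end{notation}

\begin{lem}
\label{lem:hat}
Let $f\colon A^{\otimes n}\to A^{\otimes l}$ be a linear map.
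\begin{enumerate}
\item $\widehat f$ is $\As$-linear and commutes with $\Delta$ on the first factor. Moreover, $\widehat{\id\otimes f}=\id\otimes\widehat f$.
\item If $f$ is colinear, then $\widehat f$ commutes with $\Delta$ on the last factor, and $\widehat{f\otimes\id}=\widehat f\otimes\id$.
\item $\widehat{m_\circ}=\id\otimes\epsilon\otimes\id$ and $\widehat\eta=\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims of (1) follow from (a) and (c). For the third, note that $\Gamma_{n+2}=(\id\otimes\Gamma_{n+1})G_{12}$ and that $G_{12}$ commutes with $\id\otimes\id\otimes f$.

If $f$ is colinear, then so is $\id\otimes f$, and the first claim of (2) follows from (b). This claim implies that $G_{l+1,l+2}(\widehat f\otimes\id)=(\widehat f\otimes\id)G_{n+1,n+2}$. Since $\Gamma_{n+2}=G_{n+1,n+2}(\Gamma_{n+1}\otimes\id)$, we obtain the second one.

Finally, $(\id\otimes\epsilon\otimes\id)\Gamma_3=G(\id\otimes m_\circ)$ and $G(\id\otimes\eta)=\Delta$.
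\end{proof}

We come to the main result.

\begin{thm}
\label{thm:main}
Let $\As$ be a Hopf algebra. The formula
\begin{equation}
\label{eq:c}
c(x\otimes y)=G^{-1}\big((x_1\act y_1)\otimes x_2\circ y_2\big)
\end{equation}
defines a bijection between the pre-braces over $\As$ and the colinear braiding operators on $\As$. The pre-brace is recovered from $x\act y=(\id\otimes\epsilon)c(x\otimes y)$ and~\eqref{eq:products}. Moreover:
\begin{enumerate}
\item $c$ solves the braid equation if and only if $\Abrace$ is a twisted Hopf brace.
\item $c$ is invertible if and only if $S$ is bijective.
\item $c^2=\id$ if and only if $S$ is an algebra endomorphism of $(A,\cdot)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that colinear maps $c\colon A\otimes A\to A\otimes A$ correspond bijectively to $\As$-module maps $[\ ,\ ,\ ]\colon A^{\otimes3}\to A$ via
\begin{equation}
\label{eq:chat}
\widehat c(p\otimes q\otimes r)=p_1\otimes[p_2,q,r_1]\otimes r_2.
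\end{equation}
If $c$ is colinear, then $\widehat c$ is $\As$-linear and commutes with $\Delta$ on the first and on the last factor, by Lemma~\ref{lem:hat}. So~\eqref{eq:chat} holds for the module map $[\ ,\ ,\ ]=(\epsilon\otimes\id\otimes\epsilon)\widehat c$, and for no other map. Conversely, given a module map $[\ ,\ ,\ ]$, put
\[
\Phi(x\otimes z)=[1,x,z_1]\otimes z_2,\qquad c=G^{-1}\Phi G.
\]
Then $c$ is colinear by (b). Both sides of~\eqref{eq:chat} are $\As$-linear, and by~\eqref{eq:restrict} they agree on $1\otimes A\otimes A=\Gamma_3(1\otimes A\otimes A)$. This subspace generates $A^{\otimes3}$ by (a), so~\eqref{eq:chat} holds.

Next we translate the axioms. By Lemma~\ref{lem:hat}, the maps $c$, $m_\circ$ and $\eta$, placed in any position of a tensor power, turn into $\widehat c$, $\id\otimes\epsilon\otimes\id$ and $\Delta$ in the corresponding position. Hence the identities $m_\circ c=m_\circ$, $c(\eta\otimes\id)=\id\otimes\eta$ and $c(\id\otimes\eta)=\eta\otimes\id$ become
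\begin{align*}
p_1\otimes\epsilon([p_2,q,r_1])r_2&=\epsilon(q)\,p\otimes r,\\
p_1\otimes[p_2,p_3,r_1]\otimes r_2&=p\otimes r_1\otimes r_2,\\
p_1\otimes[p_2,r_1,r_2]\otimes r_3&=p_1\otimes p_2\otimes r.
\end{align*}
Likewise $c(m_\circ\otimes\id)=(\id\otimes m_\circ)c_{12}c_{23}$ and $c(\id\otimes m_\circ)=(m_\circ\otimes\id)c_{23}c_{12}$ become
\begin{align*}
\epsilon(q)\,p_1\otimes[p_2,r,s_1]\otimes s_2&=p_1\otimes[p_2,q_1,[q_2,r,s_1]]\otimes s_2,\\
\epsilon(r)\,p_1\otimes[p_2,q,s_1]\otimes s_2&=p_1\otimes[[p_2,q,r_1],r_2,s_1]\otimes s_2.
\end{align*}
These five identities follow from \eqref{eq:M0}--\eqref{eq:M2}, and they give back \eqref{eq:M0}--\eqref{eq:M2} when $\epsilon$ is applied to the outer factors. By Lemma~\ref{lem:bracket}, colinear braiding operators therefore correspond bijectively to pre-braces. Under this bijection $\widehat c$ is the map $\beta$ of~\eqref{eq:beta}, and
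\begin{equation}
\label{eq:Phi}
c=G^{-1}\Phi G,\qquad\Phi(x\otimes z)=S(x)z_1\otimes z_2.
\end{equation}
Since $\Phi G(x\otimes y)=S(x_1)(x_2\circ y_1)\otimes x_3\circ y_2$, this is~\eqref{eq:c}. Applying $\id\otimes\epsilon$ to~\eqref{eq:c} gives $x\act y$.

(1) We have $\widehat{c_{12}}=\beta\otimes\id$ and $\widehat{c_{23}}=\id\otimes\beta$. So the braid equation for $c$ is equivalent to~\eqref{eq:betabraid}, and Theorem~\ref{thm:beta} applies.

(2) The map $\Phi$ is the composite of $S\otimes\id$ with the bijection $x\otimes z\mapsto xz_1\otimes z_2$.

(3) We have $\Phi^2(x\otimes z)=S(S(x)z_1)z_2\otimes z_3$. Thus $c^2=\id$ if and only if $S(S(x)z_1)z_2=x\epsilon(z)$, that is, $S(S(x)z)=xS(z)$ for all $x,z$. If this holds, then $z=1$ gives $S^2=\id$, and replacing $x$ by $S(x)$ shows that $S$ is multiplicative. Conversely, if $S$ is multiplicative, then $S(a_1)S^2(a_2)=\epsilon(a)1$. So $S^2=\id$, and $S(S(x)z)=xS(z)$.
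\end{proof}

\begin{cor}
The category of twisted Hopf braces is isomorphic to the category of Hopf algebras equipped with a colinear braiding operator that solves the braid equation. Hopf braces correspond to the operators for which the product $ax=a_1\circ(\id\otimes\epsilon)c(T(a_2)\otimes x)$ is a coalgebra map.
\end{cor}

\begin{proof}
Only the morphisms remain to be compared. Let $f$ be a map of Hopf algebras for the products $\circ$. Then $f^{\otimes n}$ commutes with $\Gamma_n$. So $f\otimes f$ commutes with $c$ if and only if $f^{\otimes 3}$ commutes with $\beta$, that is, if and only if $f$ preserves $[\ ,\ ,\ ]$. This happens exactly when $f$ preserves the product $\cdot$, since then it also commutes with $S$.
\end{proof}

\begin{rem}
By Example~\ref{exa:nottwisted}, there is a colinear braiding operator on $k[x]$ which does not solve the braid equation. Hence the condition in Theorem~\ref{thm:main}(1) cannot be omitted.
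\end{rem}

\begin{exa}
Let $\As$ be any Hopf algebra, and give $A$ the product of Example~\ref{exa:squarezero}. Then $[p,q,r]=p\epsilon(q)\epsilon(r)-\epsilon(p)q\epsilon(r)+\epsilon(p)\epsilon(q)r$ is $\As$-linear, so we have a twisted Hopf brace. Its operator is
\[
c(x\otimes y)=x\circ y\otimes1+1\otimes x\circ y-x\otimes y,
\]
the involutive solution studied in~\cite{Nuss,DN}. So even a group algebra carries twisted Hopf braces that do not come from skew braces.
\end{exa}

The braid representations do not depend on the product $\circ$.

\begin{pro}
\label{pro:reps}
Let $\Abrace$ and $(A,\cdot,\circ')$ be pre-braces with the same pre-Hopf algebra $(A,\cdot)$. Let $c,\Gamma_n$ and $c',\Gamma'_n$ be the associated maps, and put $\gamma_n=(\Gamma'_n)^{-1}\Gamma_n$. Then $\gamma_nc_{i,i+1}=c'_{i,i+1}\gamma_n$ for all $1\leq i<n$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:hat} and~\eqref{eq:restrict},
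\[
1\otimes\Gamma_nc_{i,i+1}\Gamma_n^{-1}(w)=\big(\id^{\otimes(i-1)}\otimes\beta\otimes\id^{\otimes(n-i-1)}\big)(1\otimes w),\qquad w\in A^{\otimes n}.
\]
The right-hand side involves only $(A,\cdot)$.
\end{proof}

\section{Yang--Baxter operators from Hopf braces}
\label{YB}

Every Hopf algebra $A$ carries the solution $\sigma(x\otimes y)=y_1\otimes S(y_2)xy_3$, which goes back to Woronowicz~\cite{Wor}. The following theorem removes cocommutativity from~\cite[Theorem 2.3, Corollaries 2.4 and 2.5]{AGV}.

\begin{thm}
\label{thm:YB}
Let $\Abrace$ be a Hopf brace. Then
\begin{equation}
\label{eq:cHopf}
c(x\otimes y)=S(x_2)(x_3\circ y_1)\otimes T\big(S(x_1)(x_4\circ y_2)\big)\circ x_5\circ y_3
\end{equation}
is a solution of the braid equation, with the following properties.
\begin{enumerate}
\item For each $n\geq2$ there is a linear automorphism $\gamma_n$ of $A^{\otimes n}$ such that $\gamma_nc_{i,i+1}=\sigma_{i,i+1}\gamma_n$ for all $1\leq i<n$.
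\item $c$ is a Yang--Baxter operator if and only if $S$ is bijective. In this case $c$ and $\sigma$ give isomorphic representations of the braid group $\mathbb{B}_n$ for all $n$.
\item $c^2=\id$ if and only if $(A,\cdot)$ is commutative.
\item $c$ is the only colinear map with $(\id\otimes\epsilon)c(x\otimes y)=x\act y$. If $A$ is cocommutative, it is the operator of~\cite[Corollary 2.4]{AGV}.
\end{enumerate}
\end{thm}

\begin{proof}
Since $(A,\cdot)$ is a Hopf algebra, $\Delta(x\act y)=S(x_2)(x_3\circ y_1)\otimes S(x_1)(x_4\circ y_2)$. So~\eqref{eq:cHopf} is the operator~\eqref{eq:c}, which is a solution by Theorem~\ref{thm:main}(1).

For the trivial Hopf brace $(A,\cdot,\cdot)$ the action $\act$ is trivial and~\eqref{eq:c} gives $\sigma$. Thus (1) follows from Proposition~\ref{pro:reps}, and (2) from Theorem~\ref{thm:main}(2).

If $S$ is multiplicative, then $S^2=\id$ and $S(xy)=S(x)S(y)=S(yx)$, so $(A,\cdot)$ is commutative. The converse is clear, and (3) follows from Theorem~\ref{thm:main}(3).

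Let $d$ be a colinear map. By (b), $Gd$ is colinear for the coaction on the last factor of its target, and $(\id\otimes\epsilon)G=\id\otimes\epsilon$. Hence
\[
Gd(x\otimes y)=(\id\otimes\epsilon)d(x_1\otimes y_1)\otimes x_2\circ y_2,
\]
which proves uniqueness. The operator of~\cite{AGV} is
\begin{equation}
\label{eq:AGV}
x\otimes y\mapsto(x_1\act y_1)\otimes(x_2\leftharpoonup y_2),\qquad x\leftharpoonup y=T(x_1\act y_1)\circ x_2\circ y_2,
\end{equation}
and it agrees with~\eqref{eq:cHopf} up to the order of the Sweedler indices of $x$.
\end{proof}

\begin{rem}
The antipode of a Hopf algebra is bijective if the algebra is commutative, finite-dimensional or pointed, see~\cite[1.5.12, 2.1.3, 5.2.11]{Mon}. On the other hand, the free Hopf algebra on the coalgebra $M_2(k)^*$ has a non-bijective antipode~\cite{Tak}. By (2) and (4), for its trivial Hopf brace no invertible colinear map has first component $\act$.
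\end{rem}

\begin{exa}
For the Hopf brace of Example~\ref{exa:factorization} we have $hn\act y=\epsilon(h)S(n_1)yn_2$, and we obtain the solution
\[
c(hn\otimes y)=S(n_2)y_1n_3\otimes T\big(S(n_1)y_2n_4\big)\circ(hy_3n_5),\qquad h\in K,\ n\in N,\ y\in A.
\]
In particular this is a Yang--Baxter operator on every Drinfeld double of a finite-dimensional Hopf algebra. For $K=k$ it reduces to $c(n\otimes y)=(n_2\act y)\otimes n_1$.
\end{exa}

\begin{exa}
\label{exa:sweedler}
The order of the indices in~\eqref{eq:cHopf} matters. Assume that $2\neq0$ in $k$, and let $A$ be Sweedler's Hopf algebra: $g^2=1$, $x^2=0$, $xg=-gx$, $g$ is group-like and $\Delta(x)=x\otimes1+g\otimes x$. In the Hopf brace $(A,\cdot,\cdot^{\op})$ we have $a\act b=S(a_1)ba_2$ and $a\leftharpoonup b=a\epsilon(b)$. So~\eqref{eq:AGV} is the map $d(a\otimes b)=(a_1\act b)\otimes a_2$. It acts as the flip on $1\otimes A+A\otimes1$, and
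\[
d(g\otimes g)=g\otimes g,\qquad d(g\otimes x)=-x\otimes g,\qquad d(x\otimes g)=2x\otimes1+g\otimes x.
\]
It follows that
\[
(d_{12}d_{23}d_{12}-d_{23}d_{12}d_{23})(x\otimes g\otimes g)=4x\otimes(1-g)\otimes1\neq0.
\]
Thus $d$ is not a solution, and this Hopf brace is not a Yetter--Drinfeld brace. Moreover, $c$ is not a coalgebra map. Indeed, a coalgebra map with the same components $(\id\otimes\epsilon)c$ and $(\epsilon\otimes\id)c$ would be equal to $d$.
\end{exa}

The next corollary was proved for skew braces in~\cite{KT}.

\begin{cor}
Let $\Abrace$ be a Hopf brace with $S$ bijective. Then $(A,\cdot^{\op},\circ)$ is a Hopf brace, and its operator is $c^{-1}$.
\end{cor}

\begin{proof}
The inverse of $\beta=\widehat c$ sends $p\otimes q\otimes r$ to
\[
p_1\otimes S^{-1}\big(S(p_2)qS(r_1)\big)\otimes r_2=p_1\otimes r_1S^{-1}(q)p_2\otimes r_2.
\]
This is the map~\eqref{eq:beta} of the Hopf algebra $A^{\op}$. It is $\As$-linear, so the ternary operation of $A^{\op}$ is $\As$-linear as well. Now use Lemma~\ref{lem:bracket} and~\eqref{eq:chat}.
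\end{proof}

A Yang--Baxter operator $c$ on a finite-dimensional space $V$ is \emph{rigid} if the map
\[
c^\flat\colon V^*\otimes V\to\End(V),\qquad c^\flat(f\otimes x)(y)=(f\otimes\id)c(x\otimes y),
\]
is bijective. This is the linear counterpart of non-degeneracy.

\begin{pro}
The operator of a finite-dimensional Hopf brace is rigid.
\end{pro}

\begin{proof}
We use the Larson--Sweedler theorem~\cite[Theorem 2.1.3]{Mon}: a finite-dimensional Hopf algebra has a non-zero functional $\lambda$ with $\lambda(a_1)a_2=\lambda(a)1$ for all $a$, and for any such $\lambda$ the form $(a,b)\mapsto\lambda(ab)$ is non-degenerate. The condition on $\lambda$ involves only the coalgebra and the unit. So one functional $\lambda$ gives non-degenerate forms $\lambda(ab)$ and $\lambda(a\circ b)$.

Write an element of $\ker c^\flat$ as $\sum\lambda(h\circ-)\otimes x$, and let $\sum p\otimes q=G(\sum h\otimes x)$. Note that $(\epsilon\otimes\lambda\otimes\id)\Gamma_3(h\otimes u\otimes v)=\lambda(h\circ u)v$. Since $\Gamma_3(\id\otimes c)=\beta\Gamma_3$, for all $y\in A$ we get
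\[
0=\sum(\epsilon\otimes\lambda\otimes\id)\beta(p\otimes q_1\otimes q_2\circ y)=\sum\lambda\big(p(q_1\act y_1)\big)\,q_2\circ y_2.
\]
Convolution with $T$ gives $\sum\lambda(p(q_1\act y))q_2=0$ for all $y$. Therefore
\[
\sum\lambda(p(q_1\act-))\otimes q_2\otimes q_3=0\quad\text{in }A^*\otimes A\otimes A.
\]
Evaluating the first factor at $T(q_2)\act y$ we obtain $\sum\lambda(py)q=0$ for all $y$. Hence $\sum p\otimes q=0$. So $c^\flat$ is injective, and thus bijective.
\end{proof}

\section{Matched pairs of actions}
\label{matched}

We now locate the solutions of~\cite{FS,GGVa} in Theorem~\ref{thm:main}. It turns out that only one of the two actions of a matched pair needs to be a coalgebra map.

\begin{pro}
\label{pro:matched}
Let $\Abrace$ be a pre-brace such that $\act\colon A\otimes A\to A$ is a coalgebra map. Then it is a twisted Hopf brace with
\begin{equation}
\label{eq:PsiYD}
\Psi(a\otimes b)=\big((a_1\circ T(a_3))\act b\big)\otimes a_2,
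\end{equation}
and its operator is given by~\eqref{eq:AGV}.
\end{pro}

\begin{proof}
Using~\eqref{eq:products},
\begin{align*}
\Delta(ab)&=a_1\circ(T(a_4)\act b_1)\otimes a_2\circ(T(a_3)\act b_2)\\
&=a_1\circ(T(a_3)\act b_1)\otimes a_2b_2=a_1\big((a_2\circ T(a_4))\act b_1\big)\otimes a_3b_2.
\end{align*}
By Remark~\ref{rem:Psi} this proves~\eqref{eq:PsiYD}. The map $a\mapsto a_{-1}\otimes a_0=a_1\circ T(a_3)\otimes a_2$ is a left coaction and $(A,\cdot)$ is a module algebra. So
\[
\Psi(a\otimes xy)=(a_{-2}\act x)(a_{-1}\act y)\otimes a_0,
\]
which is~\eqref{eq:T2}. Now Lemma~\ref{lem:onehexagon} applies. The last claim is clear from~\eqref{eq:c}.
\end{proof}

In particular we recover the following result of~\cite{GGVa}, see also~\cite{Li}. The braces that occur in it are the Yetter--Drinfeld braces of~\cite{FS}.

\begin{cor}
\label{cor:YD}
Let $c$ be a twisting map for $\As$ such that $m_\circ c=m_\circ$. If $c$ is a coalgebra map, then it is a colinear braiding operator and solves the braid equation.
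\end{cor}

\begin{proof}
The coaction on $A\otimes A$ is $(\id\otimes m_\circ)\Delta_{A\otimes A}$. Its composite with $c$ is $(c\otimes m_\circ c)\Delta_{A\otimes A}=(c\otimes m_\circ)\Delta_{A\otimes A}$, so $c$ is colinear. Since $(\id\otimes\epsilon)c$ is a coalgebra map, Theorem~\ref{thm:main} and Proposition~\ref{pro:matched} apply.
\end{proof}

\section{Braided categories and Hopf co-braces}
\label{categories}

Let $\As$ be a Hopf algebra in a strict braided monoidal category $\cC$. Left $\As$-modules form a monoidal category under the diagonal action, and so do right $\As$-comodules under the codiagonal coaction. Pre-Hopf algebras, twisted Hopf algebras, pre-braces and colinear braiding operators therefore make sense in $\cC$. Here the right-hand side of~\eqref{eq:brace} is read as the operation $[\ ,\ ,\ ]$ applied to $a\circ(x\otimes1\otimes y)$. A Hopf algebra in $\cC$ is a twisted Hopf algebra, with $\Psi$ the braiding.

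\begin{thm}
\label{thm:braided}
Formula~\eqref{eq:Phi} defines a bijection between pre-braces over $\As$ and colinear braiding operators on $\As$ in $\cC$. Statements \textup{(1)--(3)} of Theorem~\ref{thm:main} and Proposition~\ref{pro:reps} hold in $\cC$. In particular, every Hopf brace in $\cC$ produces a solution of the braid equation, which is invertible if and only if $S$ is.
\end{thm}

\begin{proof}
The proofs were arranged so that they can be read as identities between morphisms of $\cC$. In Lemma~\ref{lem:onehexagon} and Theorem~\ref{thm:beta} no two variables are ever transposed, so these results hold in any monoidal category. The mirror symmetry is the passage to the reversed tensor product. Each reduction to a spanning set is a precomposition with one of the isomorphisms $x\otimes y\mapsto x_1\otimes x_2y$ and $x\otimes y\mapsto xy_1\otimes y_2$.

In Lemmas~\ref{lem:bracket} and~\ref{lem:hat}, in the proof of Theorem~\ref{thm:main} with $c$ given by~\eqref{eq:Phi}, and in Proposition~\ref{pro:reps}, variables are transposed only inside the diagonal action and the codiagonal coaction. About these we used the following facts: the action is natural in the underlying objects; tensor products of module maps are module maps, and likewise for comodules; $\Delta$ and $\epsilon$ are module maps; $m_\circ$ and $\eta$ are comodule maps; and a module map defined on a free module $A\otimes X$ is determined by its composite with $\eta\otimes\id_X$. All of them hold in $\cC$.

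Finally, $\epsilon\eta=\id$ shows that a morphism $f$ is a retract of $\id_A\otimes f$ and of $f\otimes\id_A$. So $f\mapsto\widehat f$ is injective, and $S\otimes\id_A$ is invertible only if $S$ is.
\end{proof}

Solutions attached to a single Hopf algebra in $\cC$ were found by Majid~\cite{Maj}. The Hopf co-braces of~\cite[Definition 5.4]{AGV} are the Hopf braces in the opposite of the category of vector spaces. Hence we obtain the following result, with no commutativity assumption.

\begin{cor}
Let $A$ be a Hopf co-brace, with Hopf structures $(\Delta,S)$ and $(\Delta_\circ,T)$. Put $G'(x\otimes y)=x\Delta_\circ(y)$ and $\Phi'(x\otimes y)=S(x_1)\otimes x_2y$. Then $G'\Phi'(G')^{-1}$ solves the braid equation, and it is invertible if and only if $S$ is bijective.\qed
\end{cor}

\section{Coproducts of Hopf braces}
\label{coproducts}

Agore and Chirvasitu proved that cocommutative Hopf braces form a locally presentable category. For the category of all Hopf braces they proved that completeness, cocompleteness and local presentability are equivalent~\cite[Corollary 3.2]{AC}, and they left open whether these properties hold. The obstruction is a trace of cocommutativity present in every Hopf brace.

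\begin{lem}
\label{lem:trace}
Let $\Abrace$ be a Hopf brace. Then, for all $a,x,y\in A$,
\[
S(a_1)(a_2\circ y)\otimes(a_3\circ x)S(a_4)=S(a_3)(a_4\circ y)\otimes(a_1\circ x)S(a_2).
\]
\end{lem}

\begin{proof}
Applying $\Delta$ to both sides of~\eqref{eq:brace}, and then using~\eqref{eq:brace} on the left, we get
\begin{multline*}
(a_1\circ x_1)S(a_2)(a_3\circ y_1)\otimes(a_4\circ x_2)S(a_5)(a_6\circ y_2)\\
=(a_1\circ x_1)S(a_4)(a_5\circ y_1)\otimes(a_2\circ x_2)S(a_3)(a_6\circ y_2).
\end{multline*}
The maps sending $a\otimes x\otimes y$ to $\epsilon(y)(a\circ x)\otimes1$ and to $\epsilon(x)1\otimes(a\circ y)$ are invertible in the convolution algebra $\Hom(A^{\otimes3},A\otimes A)$. Cancel the first on the left and the second on the right.
\end{proof}

\begin{thm}
The category of Hopf braces over $k$ does not have binary coproducts. Hence it is not cocomplete, not complete and not locally presentable.
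\end{thm}

\begin{proof}
Let $K$ be the Hopf algebra of functions on a finite non-abelian group, and let $Z=k[g^{\pm1}]$ with $g$ group-like. The free product of algebras $Q=K*Z$ is a Hopf algebra with $S^2=\id$. Consider the Hopf braces $Q_1=(Q,\cdot,\cdot)$ and $Q_2=(Q,\cdot,\cdot^{\op})$. Since $K$ and $Z$ are commutative, their trivial Hopf braces are contained in both $Q_1$ and $Q_2$.

Suppose that these two trivial Hopf braces have a coproduct $X$. The inclusions induce morphisms $f_i\colon X\to Q_i$. Apply Lemma~\ref{lem:trace} in $X$ to the images of $a\in K$ and of $x=y=g$, and then apply $f_2\otimes f_1$. This gives
\[
S(a_1)ga_2\otimes a_3gS(a_4)=S(a_3)ga_4\otimes a_1gS(a_2)\quad\text{in }Q\otimes Q.
\]
The map $K\otimes K\to Q$, $u\otimes v\mapsto ugv$, is injective, as one sees from a basis of reduced words. Thus
\[
S(a_1)\otimes a_2\otimes a_3\otimes S(a_4)=S(a_3)\otimes a_4\otimes a_1\otimes S(a_2).
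\]
Applying $\epsilon\otimes\id\otimes\id\otimes\epsilon$ we find that $K$ is cocommutative, a contradiction. The last sentence of the theorem follows from~\cite[Corollary 3.2]{AC}.
\end{proof}

\end{document}
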